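\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\wt}[1]{\overline{#1}}
\newcommand{\mfr}[1]{\mathfrak{#1}}
\newcommand{\mca}[1]{\mathcal{#1}}
\newcommand{\angb}[2]{\langle #1,#2\rangle}

\title[Theta representations in type $E$]{On the global wavefront sets of theta representations in type $E$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the global wavefront sets of the theta representations of the
$13$-fold covers of $E_6$, $E_7$ and $E_8$, over every number field containing
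the $13$-th roots of unity. They are the orbits given by the local formula of
Gao and Tsai. In particular, the theta representation of the $13$-fold cover of
$E_6$ is globally generic. This is proved by descending from $E_7$ to $\PGL_2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a number field containing the group $\mu_n$ of $n$-th roots of unity,
with adele ring $\A$. Let $G$ be a split semisimple group over $F$, and let
\[
\mu_n\hookrightarrow \wt{G}_\A\twoheadrightarrow G(\A)
\]
be a Brylinski--Deligne cover \cite{BD}. The residues of the Borel Eisenstein
series at an exceptional character $\nu$ span the theta representation
$\Theta(\wt{G})$. Each nilpotent orbit in $\mfr{g}={\rm Lie}(G)$ gives a family
of Fourier coefficients. Denote by
\[
\mca{N}^{\max}_{\rm Wh}(\Theta(\wt{G}))\otimes\wt{F}
\]
the set of maximal geometric orbits which support a nonzero coefficient. This is
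the global wavefront set.

Over a $p$-adic field, Gao and Tsai \cite{GT} conjectured that the wavefront set
of a theta representation is the single orbit
\begin{equation}\label{E:GT}
\mca{O}_\Theta=\mca{O}_{\rm Spr}\big(j_{W_\nu}^W(\varepsilon_\nu)\big).
\end{equation}
Here $W_\nu$ is the integral Weyl group of $\nu$, and we have written the formula
for saturated covers. The orbits were tabulated in \cite{GLT}, and the conjecture
was proved for large $p$ by Karasiewicz, Okada and Wang \cite{KOW}.

The applications to liftings, such as \cite{GRS1,FG3}, need the global statement.
The local theorem bounds the global wavefront set from above, so the problem is
to show that a certain coefficient does not vanish. This was done for $\GL_r$ by
Kazhdan--Patterson \cite{KP} and Cai \cite{Cai}. For other groups there are
results on covers of small degree \cite{GRS1,BFG,LS,Les}, and the work of
Friedberg--Ginzburg \cite{FG2,FG3} on odd covers of symplectic groups.

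If $\mca{O}_\Theta$ meets a proper Levi subalgebra, one can look for the
coefficient in a constant term. The difficulty lies with distinguished orbits,
and especially with the regular orbit. The Whittaker coefficients of
$\Theta(\wt{G})$ are residues of multiple Dirichlet series of Gauss sums, which
are not Euler products in general. For $\GL_r$ their nonvanishing comes from the
Fourier expansion along the mirabolic subgroup, and there is no such expansion in
type $E$. We know of no earlier example of a globally generic theta
representation on a group of type $E$.

\subsection{Main result}

\begin{thm}\label{T:main}
Let $F$ be a number field containing $\mu_{13}$. Let $G$ be split and simply
connected of type $E_6$, $E_7$ or $E_8$, and let $\wt{G}$ be the $13$-fold cover
attached to a quadratic form $Q$ with $13\nmid Q(\alpha^\vee)$. Then
\[
\mca{N}^{\max}_{\rm Wh}(\Theta(\wt{G}))\otimes\wt{F}=\{\mca{O}_\Theta\},
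\]
and this orbit is $E_6$, $E_7(a_2)$ and $E_8(a_5)$ respectively. For $E_6$, the
Whittaker coefficient is nonzero on $\Theta(\wt{G})$ for every generic character.
\end{thm}

All three orbits are distinguished. The theorem concerns one degree only. We do
not prove the global form of \eqref{E:GT} for general $n$, and \S\ref{S:rmk}
explains where the method stops. The proof has three parts.
\begin{enumerate}
\item[(i)] In \S\ref{S:Levi} we consider Fourier coefficients whose stabilizer
$H$ has type $A_1$, and compute their constant terms as functions on a cover of
$H$. If certain larger coefficients vanish, the constant term has a single
explicit exponent.
\item[(ii)] In \S\ref{S:rank1} we show that positive exponents in a certain
range cannot occur alone. In \S\ref{SS:up} this forces larger coefficients to be
nonzero along the chain
$D_2\subset\cdots\subset D_6\subset E_7\subset E_8$.
\item[(iii)] Such a chain does not reach the regular orbit of $E_6$. Instead, in
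\S\ref{SS:down} we go down from $E_7$. The orbit $E_7(a_2)$, reached from $D_6$,
also lies just above the orbit $E_6$. Hence the $E_6$-coefficient of the theta
representation of $E_7$ is a nonzero function on a cover of $\PGL_2$. We identify
it as one of Kubota's theta functions. Its constant term is therefore nonzero,
and it is an integral of Whittaker coefficients of the theta representation of
$E_6$.
\end{enumerate}

The computation in \S\ref{S:Levi} uses the root exchange of
Ginzburg--Rallis--Soudry \cite[Chapter 7]{GRS2}, arranged along a deformation of
Whittaker pairs as in Gomez--Gourevitch--Sahi \cite{GGS}. Descent of one theta
representation to another was studied for symplectic groups in \cite{FG2}.
Lemma \ref{L:nocusp} is a variant of results of Flicker \cite{Fl} and
Friedberg--Ginzburg \cite{FG1}, which concern other covers. Its proof uses a
parabolic subgroup which is not self-associate, in the manner of Kim \cite{Kim}.

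We follow \cite{GG} for covering groups and \cite{CM} for nilpotent orbits. We
also use the following notation:
\begin{enumerate}
\item[--] $[N]=N(F)\backslash N(\A)$ for a unipotent group $N$, which is always
lifted canonically to the cover;
\item[--] $\psi$ is a fixed nontrivial character of $F\backslash\A$;
\item[--] $\angb{\cdot}{\cdot}$ denotes the Killing form, and also the pairing of
characters with cocharacters.
\end{enumerate}

\section{Wavefront set for $\Theta(\wt{G})$}\label{S:theta}

Let $n>1$ be prime to $6$. Then every infinite place of $F$ is complex. Let $G$
be split semisimple, with simple factors of type $A_1$, $D_r$ ($r\geq3$) or
$E_r$. Fix a split maximal torus $T$ in a Borel subgroup $B$. Let $Y$ be the
cocharacter lattice, $\Delta$ the set of simple roots, and $\rho$ the half sum of
the positive roots. The cover is attached to a Weyl-invariant quadratic form $Q$
on $Y$, with trivial $\eta$ in the notation of \cite{GG}. We assume that every
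$Q(\alpha^\vee)$ is prime to $n$, so that $Y_{Q,n}=nY$.

\subsection{Theta representations}

For $t\in T(\A)$, write $t^{[n]}$ for the $n$-th power of any lift of $t$. Since
$n$ is odd, $t\mapsto t^{[n]}$ is a homomorphism which kills the $n$-torsion. Its
image and $\mu_n$ generate the centre of $\wt{T}_\A$. Let $\pi^\dag$ be the space
of genuine automorphic forms on $\wt{T}_\A$ invariant under all $t^{[n]}$. It is
nonzero, because $F^\times\cap\A^{\times n}=F^{\times n}$. Its local components
are distinguished in the sense of \cite{GG}.

Let $E(\cdot\,;\xi,\nu)$ be the Eisenstein series of a section $\xi$ of the
principal series $I(\pi^\dag,\nu)$. We define $\Theta(\wt{G})$ to be the span of
the right translates of the functions
\[
\lim_{\nu\to\rho/n}\ \prod_{\alpha\in\Delta}
\big(n\angb{\nu}{\alpha^\vee}-1\big)\cdot E(\cdot\,;\xi,\nu).
\]
By the Gindikin--Karpelevich formula \cite{Ga2}, only the longest Weyl element
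contributes to the constant term of this residue along $B$. The following
standard consequences are obtained as in \cite[\S II.1]{KP}. Here $\phi_P$
denotes the constant term of $\phi$ along a standard parabolic subgroup $P=LU$,
and $L_{sc}$ is the simply connected cover of the derived group of $L$.
\begin{enumerate}
\item[(T1)] The space $\Theta(\wt{G})$ is nonzero, and $\phi\mapsto\phi_B$ is
injective on it. For almost all $v$ it is, as a $\wt{G}_v$-module, a sum of
copies of the unramified local theta representation $\Theta_v$.
\item[(T2)] Let $\Pi$ be a nonzero invariant subspace of $\Theta(\wt{G})$. The
pull-backs to $\wt{L}_{sc}$ of the $\phi_P$, for $\phi\in\Pi$, form a nonzero
invariant subspace of $\Theta(\wt{L}_{sc})$.
\item[(T3)] If $\lambda\in Y$ is central in $L$, then
\[
\phi_P(\lambda(a)^{[n]}g)=|a|^{(n-1)\angb{\rho}{\lambda}}\phi_P(g).
\]
\end{enumerate}
For almost all $v$, the element $\lambda(a)^{[n]}$ acts by the same scalar on the
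unnormalized Jacquet module $(\Theta_v)_U$. This follows from the description of
the Jacquet module of $\Theta_v$ along $B$, see \cite[\S2]{Ga1}.

\subsection{Fourier coefficients}

Let $S\in\mfr{g}$ be semisimple with integral eigenvalues, and let
$f\in\mfr{g}^S_{-2}$. Put
\[
N_S=\exp\mfr{g}^S_{\geq2},\qquad \psi_f(\exp x)=\psi(\angb{f}{x}),\qquad
\mca{F}_{S,f}\phi(g)=\int_{[N_S]}\phi(ug)\,\psi_f(u)^{-1}\,du .
\]
We call $S$ \emph{even} if all its eigenvalues are even, and \emph{neutral} for
$f$ if there is an $\mfr{sl}_2$-triple $(e,S,f)$. The orbit of $f$ \emph{occurs}
in an invariant space $\Pi$ if $\mca{F}_{S,f}(\Pi)\neq0$ for a neutral $S$.

\begin{prop}\label{P:upper}
The following holds for almost all $v$. If $S$ is even or neutral, and the
geometric orbit of $f\in\mfr{g}^S_{-2}(F_v)$ is not in the closure of
$\mca{O}_\Theta$, then $(\Theta_v)_{N_S,\psi_f}=0$. In particular, if such $S$
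and $f$ are defined over $F$, then $\mca{F}_{S,f}(\Theta(\wt{G}))=0$.
\end{prop}

\begin{proof}
By \cite[Theorem 1.1]{KOW}, for almost all $v$ every orbit in the local character
expansion of $\Theta_v$ lies geometrically in the closure of $\mca{O}_\Theta$. A
degenerate Whittaker model attached to $f$ can be nonzero only if $f$ lies in the
closure of an orbit in that expansion \cite{MW1,Pat}. The last assertion follows
from (T1).
\end{proof}

For $n=13$, the integral roots of $\nu=\rho/13$ are those of height divisible by
$13$. In types $E_6$, $E_7$, $E_8$ they form a Levi subsystem of type
$\emptyset$, $2A_1$, $A_2+3A_1$. Thus $\mca{O}_\Theta$ is the corresponding
Richardson orbit
\[
E_6,\qquad E_7(a_2),\qquad E_8(a_5),
\]
of dimension $72$, $122$, $228$ respectively; see also the tables in \cite{GLT}.

\section{Coefficients with stabilizer of type $A_1$}\label{S:Levi}

\subsection{The four cases}

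Let $P=LU$ be a standard maximal parabolic subgroup, and let $z$ be the
corresponding fundamental coweight. Let $f\in\mfr{l}(F)$ be a distinguished
nilpotent element of $\mfr{l}$, with triple $(e,h,f)$ in $\mfr{l}$. Then $h$ has
even eigenvalues on $\mfr{l}$. For $j\neq0$, let $\mfr{u}_j$ be the
$j$-eigenspace of $z$, and let $\mfr{u}_{j,k}$ be the $k$-eigenspace of $h$ in
$\mfr{u}_j$. We use the cases in Table \ref{Tb:cases}. Its fifth column lists the
highest weights of the irreducible summands of $\mfr{u}_{\pm1}$ under $(e,h,f)$,
and $m$ is their number. The exponent $s$ is defined in \eqref{E:s}.

\begin{table}[ht]
\caption{The four cases}\label{Tb:cases}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$G$ & $L$ & $f$ & type & highest weights & $m$ & $\angb{\rho}{z}$ & $s$ for $n=13$\\
\hline
$D_r$ & $D_{r-1}$ & regular & (A) & $0,\ 2r-4$ & $2$ & $r-1$ & $(15-2r)/13$\\
$E_7$ & $D_6$ & regular & (H) & $5,9,15$ & $3$ & $17$ & $5/26$\\
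$E_8$ & $E_7$ & $E_7(a_2)$ & (H) & $3,7,9,15,17$ & $5$ & $29$ & $7/26$\\
$E_7$ & $E_6$ & regular & (A) & $0,8,16$ & $3$ & $27/2$ & $-1/13$\\
\hline
\end{tabular}
\end{table}

In type (A) the radical $\mfr{u}=\mfr{u}_1$ is abelian. In type (H) it is the
Heisenberg algebra $\mfr{u}_1\oplus\mfr{u}_2$, and $\mfr{u}_2=\mfr{u}_{2,0}$ has
dimension one. In each case the centralizer of $(e,h,f)$ in $\mfr{g}$ is a split
$\mfr{sl}_2$ containing $z$. Let $H\subset G$ be the corresponding subgroup, and
let $U_H=H\cap U$. The coroot $\alpha_H^\vee$ is $2z$ in type (A) and $z$ in type
(H). In the four rows, $Q(\alpha_H^\vee)/Q(\alpha^\vee)$ equals $2,1,1,3$. So the
pull-back of $\wt{G}$ along $\SL_2\to H$ is an $n$-fold cover with
$Q(\alpha_H^\vee)$ prime to $n$.

Let $t\geq0$ be an integer, even in type (A) and odd in type (H). Then
$S_t=h+tz$ is even and $f\in\mfr{g}^{S_t}_{-2}$. Put
\[
N_t=N_{S_t},\qquad \mca{F}_t=\mca{F}_{S_t,f},\qquad
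\mfr{v}_t=\mfr{u}_{-1,t+2},\qquad
\mfr{y}_t=\{y\in\mfr{u}_{-1,t}:[e,y]=0\}.
\]
The map ${\rm ad}\,f$ is injective on $\mfr{v}_t$, and
\begin{equation}\label{E:dec}
\mfr{u}_{-1,t}=\mfr{y}_t\oplus[f,\mfr{v}_t]\subset\mfr{g}^{S_{t+2}}_{-2}.
\end{equation}
The space $\mfr{y}_t$ is nonzero exactly when $t$ is one of the listed highest
weights. For large $t$, the function $\mca{F}_t\phi$ is the $(h,f)$-coefficient
on $L$ of $\phi_P$.

\subsection{Exchange of roots}

\begin{lm}\label{L:exch}
Let $\phi$ be a smooth function on $G(F)\backslash\wt{G}_\A$. For
$x\in\mfr{u}_{1,-t}(\A)$ one has the absolutely convergent expansion
\begin{equation}\label{E:exch}
\mca{F}_t\phi(\exp(x)g)=\sum_{y\in\mfr{y}_t(F)}\int_{\mfr{v}_t(\A)}
\psi(\angb{y+[f,w]}{x})\,\mca{F}_{S_{t+2},f+y}\phi(\exp(w)g)\,dw .
\end{equation}
Moreover, $\mca{F}_t\phi=0$ if and only if $\mca{F}_{S_{t+2},f+y}\phi=0$ for all
$y\in\mfr{y}_t(F)$.
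\end{lm}

\begin{proof}
The $1$-eigenspace of $h+(t+1)z$ is $\mfr{u}_{1,-t}\oplus\mfr{v}_t$. Put
\[
C=\exp\mfr{g}^{h+(t+1)z}_{\geq2},\qquad X=\exp\mfr{u}_{1,-t},\qquad
V=\exp\mfr{v}_t.
\]
Then $N_t=CV$ and $N_{t+2}=CX$. The groups $X$ and $V$ are abelian, and they
normalize $C$ and fix $\psi_f|_C$.

Let $\phi^C$ be the $(C,\psi_f)$-coefficient of $\phi$. Its Fourier expansion
along $[X]$ is
\[
\phi^C(g)=\sum_{y'\in\mfr{u}_{-1,t}(F)}\mca{F}_{S_{t+2},f+y'}\phi(g),
\]
which converges absolutely and locally uniformly. For $w\in\mfr{v}_t$ we have
${\rm Ad}(\exp(-w))(f+y)=f+y+[f,w]$. Indeed, the remaining terms lie in
$\mfr{u}_{-2,2t+2}=0$. By \eqref{E:dec},
\[
\phi^C(g)=\sum_{y\in\mfr{y}_t(F)}\ \sum_{\gamma\in V(F)}
\mca{F}_{S_{t+2},f+y}\phi(\gamma g).
\]
Integration over $[V]$ gives \eqref{E:exch} for $x=0$. The general case follows
on moving $\exp(x)$ to the left of $\exp(w)$.

For fixed $g$, the right side of \eqref{E:exch} is the Fourier transform of a
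finite measure on $\mfr{u}_{-1,t}(\A)$. This measure is carried by
$\mfr{y}_t(F)\oplus[f,\mfr{v}_t(\A)]$, with continuous densities. The Fourier
transform of finite measures is injective, which gives the last assertion.
\end{proof}

The larger orbits in \eqref{E:exch} are identified by the next lemma.

\begin{lm}\label{L:neutral}
Let $0\neq y\in\mfr{y}_t$. If $t+2$ is not one of the listed highest weights,
then $S_{t+2}$ is neutral for $f+y$.
\end{lm}

\begin{proof}
Write $S=S_{t+2}$. By the graded Jacobson--Morozov theorem, $f+y$ has a neutral
element $h'$ commuting with $S$. Then $S-h'$ lies in $\mfr{g}^S_0$ and commutes
with $f+y$. So it suffices to show that ${\rm ad}(f+y)$ is injective on
$\mfr{g}^S_0$.

A vector of $z$-degree $j$ in $\mfr{g}^S_0$ has $h$-weight $-j(t+2)$. If it
commutes with $f$, then it is a lowest weight vector, so $j\geq0$. The hypothesis
excludes $j=1$, and $\mfr{u}_2=\mfr{u}_{2,0}$ excludes $j=2$. As $f$ is
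distinguished in $\mfr{l}$, the kernel of ${\rm ad}\,f$ on $\mfr{g}^S_0$ is
spanned by $z$.

Now let $0\neq x\in\mfr{g}^S_0$ commute with $f+y$. Its component of largest
$z$-degree commutes with $f$, so it equals $cz$ with $c\neq0$. In degree $-1$ we
obtain $[f,x_{-1}]+cy=0$. This contradicts \eqref{E:dec}.
\end{proof}

For a semisimple $S$ with rational eigenvalues, put $\iota(S)=|S|^2/2$, with the
invariant form normalized by $|\alpha^\vee|^2=2$. For a neutral element this is
the Dynkin index of the orbit. Since $h$ and $z$ are orthogonal,
\begin{equation}\label{E:index}
\iota(S_{t+2})=\iota(h)+(t+2)^2\iota(z).
\end{equation}
Here $\iota(z)=1$ in type (H), and $\iota(z)=3/4$ in the last row of Table
\ref{Tb:cases}. We need the following indices from \cite{Dyn}. Each belongs to
only one orbit of the group in question.
\[
\begin{array}{c|ccccc}
\text{in }E_7 & D_6 & E_6 & E_7(a_2) & E_7(a_1) & E_7\\ \hline
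\iota & 110 & 156 & 159 & 231 & 399
\end{array}
\]
\[
\begin{array}{c|cccccc}
\text{in }E_8 & E_7(a_2) & E_8(b_5) & D_7 & E_8(a_5) & E_8(a_4) & E_8(a_2)\\ \hline
\iota & 159 & 160 & 182 & 184 & 280 & 520
\end{array}
\]

\subsection{The descent and its constant term}

Let $\phi\in\Theta(\wt{G})$. In type (A), put
\[
\mca{D}\phi(g)=\mca{F}_{h,f}\phi(g),\qquad g\in\wt{H}_\A ,
\]
and set $d=n$.

In type (H), the space $\mfr{g}^h_1=\mfr{u}_{1,1}\oplus\mfr{u}_{-1,1}$ is
symplectic for the form $\angb{f}{[\cdot,\cdot]}$. As an $H$-module it is a sum
of $m$ standard representations. The group $N'=\exp\mfr{g}^h_{\geq1}$ and the
metaplectic cover of $H(\A)$ act on the Schwartz space of $\mfr{u}_{-1,1}(\A)$ by
the Weil representation $\omega$. With $\theta_\Phi$ the theta series of a
Schwartz function $\Phi$, put
\[
\mca{D}\phi(g)=\int_{[N']}\phi(ug)\,\wt{\theta_\Phi(ug)}\,du .
\]
As $m$ and $n$ are odd, this is a genuine function on the cover of $\SL_2(\A)$ of
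degree $d=2n$. We suppress $\Phi$ from the notation.

In both types, $\mca{D}\phi$ is smooth, left invariant under the rational points,
and of uniform moderate growth. Denote by $\mca{D}^0\phi$ its constant term along
$U_H$. We say that a function $b$ on the $d$-fold cover has \emph{exponent}
$s\in\mathbf{R}$ if
\[
b(\alpha_H^\vee(a)^{[d]}g)=\chi(a)|a|^{d(1+s)}b(g)
\]
for a unitary character $\chi$. Define
\begin{equation}\label{E:s}
s=m-1-\frac{2\angb{\rho}{z}}{n}\ \text{ in type (A)},\qquad
s=\frac m2-\frac{\angb{\rho}{z}}{n}\ \text{ in type (H)}.
\end{equation}

\begin{prop}\label{P:const}
Let $\Pi\subset\Theta(\wt{G})$ be an invariant subspace such that
\begin{equation}\label{E:van}
\mca{F}_{S_{t+2},f+y}(\Pi)=0\quad\text{for all }t>0\text{ and all }
0\neq y\in\mfr{y}_t(F).
\end{equation}
\begin{enumerate}
\item[(i)] Some $\mca{D}^0\phi$ with $\phi\in\Pi$ is nonzero if and only if some
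$\phi_P$ with $\phi\in\Pi$ has a nonzero $(h,f)$-coefficient on $L$.
\item[(ii)] Every $\mca{D}^0\phi$ with $\phi\in\Pi$ has exponent $s$.
\end{enumerate}
\end{prop}

\begin{proof}
In type (A), integrate \eqref{E:exch} with $t=0$ over $[U_H]$. The Lie algebra of
$U_H$ is orthogonal to $[f,\mfr{v}_0]$ and dual to $\mfr{y}_0$. So only $y=0$
survives, and
\begin{equation}\label{E:A}
\mca{D}^0\phi(g)=\int_{\mfr{v}_0(\A)}\mca{F}_2\phi(\exp(w)g)\,dw .
\end{equation}
In type (H), put $N^+=\exp(\mfr{g}^h_{\geq2}\oplus\mfr{u}_{1,1})$. The functional
$\Phi\mapsto\Phi(0)$ is $(N^+,\psi_f)$-equivariant and $U_H$-invariant. The group
$U_H$ acts trivially on $N^+\backslash N'$, and $N^+U_H=N_1$. Unfolding
$\theta_\Phi$ therefore gives
\begin{equation}\label{E:H}
\mca{D}^0\phi(g)=\int_{\mfr{u}_{-1,1}(\A)}
\mca{F}_1\phi(\exp(w)g)\,\wt{(\omega(g)\Phi)(w)}\,dw .
\end{equation}
In type (A), Fourier inversion as in Lemma \ref{L:exch} shows that
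$\mca{D}^0(\Pi)\neq0$ if and only if $\mca{F}_2(\Pi)\neq0$. In type (H), varying
$\Phi$ shows that $\mca{D}^0(\Pi)\neq0$ if and only if $\mca{F}_1(\Pi)\neq0$. By
\eqref{E:van}, for $t>0$ only $y=0$ contributes to \eqref{E:exch}. So
$\mca{F}_t(\Pi)\neq0$ if and only if $\mca{F}_{t+2}(\Pi)\neq0$. Taking $t$ large
proves (i).

For (ii), choose $j>0$ with $\lambda=jz\in Y$. Say that a function $\Psi$ has
\emph{weight} $\kappa$ if $\Psi(\lambda(a)^{[n]}g)=|a|^{nj\kappa}\Psi(g)$. By
(T3), for large $t$ the function $\mca{F}_t\phi$ has weight
$(1-1/n)\angb{\rho}{z}$. Since $z$ acts on $\mfr{v}_t$ by $-1$, a change of
variables shows that integration over $\mfr{v}_t(\A)$ lowers the weight by
$\dim\mfr{v}_t$.

In type (A), we have $\angb{\rho}{z}=\frac12\dim\mfr{u}$ and
$\sum_{t\geq0}\dim\mfr{v}_t=\frac12(\dim\mfr{u}-m)$. By \eqref{E:A}, the weight
of $\mca{D}^0\phi$ is
\begin{equation}\label{E:kappa}
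\kappa=\frac m2-\frac{\angb{\rho}{z}}{n}.
\end{equation}
As $\alpha_H^\vee=2z$, its exponent is $2\kappa-1=s$.

In type (H), we have $\angb{\rho}{z}=1+\frac12\dim\mfr{u}_1$ and
$\sum_{t\geq1}\dim\mfr{v}_t=\frac12\dim\mfr{u}_1-m$. So $\mca{F}_1\phi$ has
weight $1+m-\angb{\rho}{z}/n$. Up to a factor of modulus one, $z(a)$ sends
$\Phi(w)$ to $|a|^{m/2}\Phi(aw)$. Hence the integral \eqref{E:H} lowers the
weight by $m/2$, up to a unitary character, and the exponent is $s$.
\end{proof}

We also need the local form of this computation.

\begin{lm}\label{L:local}
Assume that we are in type {\rm(A)} and that $z\in Y$. Let $v$ be a place at which
the local form of {\rm(T3)} holds. Suppose that
$(\Theta_v)_{N_{t+2},\psi_{f+y}}=0$ for all $t>0$ and all
$0\neq y\in\mfr{y}_t(F_v)$. Then $z(a)^{[n]}$ acts on
$(\Theta_v)_{N_0U_H,\psi_f}$ by $|a|^{n\kappa}$, with $\kappa$ as in
\eqref{E:kappa}.
\end{lm}

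\begin{proof}
Keep the notation $C,X,V$ from Lemma \ref{L:exch}. As a smooth $X(F_v)$-module,
$(\Theta_v)_{C,\psi_f}$ is the space of compactly supported sections of a sheaf
on $\mfr{u}_{-1,t}(F_v)$, see \cite{BZ}. The stalk at $y'$ is
$(\Theta_v)_{N_{t+2},\psi_{f+y'}}$. The sheaf is equivariant under $V(F_v)$,
which acts freely by translations by $[f,\mfr{v}_t]$.

For $t>0$, the hypothesis says that the sheaf is supported on the orbit of $0$.
For $t=0$, taking $U_H$-coinvariants restricts it to that orbit. So every
$(N_t,\psi_f)$-equivariant functional, assumed $U_H$-invariant if $t=0$, has the
form
\[
\xi\mapsto\int_{\mfr{v}_t(F_v)}\ell(\Theta_v(\exp w)\xi)\,dw
\]
with $\ell$ an $(N_{t+2},\psi_f)$-equivariant functional. For large $t$, the
functional $\ell$ factors through $(\Theta_v)_U$. The weight is now computed as
in Proposition \ref{P:const}.
\end{proof}

\section{Covers of $\SL_2$ and $\PGL_2$}\label{S:rank1}

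\subsection{Constant terms with one exponent}

\begin{lm}\label{L:pure}
Let $d\in\{n,2n\}$, and let $\Psi$ be a smooth genuine function of uniform
moderate growth on $\SL_2(F)\backslash\wt{\SL}{}_2^{(d)}(\A)$. If the constant
term $b$ of $\Psi$ has exponent $s$ with $1/d<s<1$, then $b=0$.
\end{lm}

\begin{proof}
Suppose that $b\neq0$. After projecting to a type of the maximal compact subgroup
$K$, we may assume that $\Psi$ is $K$-finite. Then $b$ is a finite sum of vectors
in principal series induced from unitary automorphic representations of the
covering torus, twisted by $|\cdot|^s$.

We claim that the global intertwining operator $M(s)$ is holomorphic and
injective at $s$. Outside a finite set of places it acts on $b$ by the
Gindikin--Karpelevich factors. For $ds>1$ their product converges absolutely and
is nonzero. At the remaining places the local integrals $M_v(s)$ converge, since
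$s>0$.

At a complex place the principal series is irreducible, because $0<s<1$. So the
nonzero operator $M_v(s)$ is injective. At a finite place we use Szpruch's
formula for the Plancherel measure \cite{Sz}, which holds for $4\nmid d$ in every
residual characteristic. It says that, up to a factor without zeros or poles,
$M_v(-s)M_v(s)$ is the scalar
\[
\frac{L(ds,\chi)\,L(-ds,\chi^{-1})}{L(1+ds,\chi)\,L(1-ds,\chi^{-1})},
\]
where $\chi$ is a unitary character of $F_v^\times$. This scalar is finite and
nonzero for $s>1/d$. The poles of $M_v$ lie on the imaginary axis, so $M_v(s)$ is
injective. This proves the claim. The same argument shows that no Eisenstein
series has a pole with real part greater than $1/d$.

Let $E$ be the Eisenstein series of $b$, and put $\Psi'=\Psi-E$. The constant
term of $\Psi'$ is $-M(s)b$, which is nonzero and has exponent $-s$. A function
of uniform moderate growth differs from its constant term by a rapidly decreasing
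function on a Siegel set \cite[\S I.2]{MW2}. Hence $\Psi'$ and all its
derivatives are square integrable.

Let $\Psi''$ be the projection of $\Psi'$ to the orthogonal complement of the
cuspidal spectrum. An ideal $J$ of finite codimension in the centre of the
enveloping algebra kills $M(s)b$. So $J\Psi'$ is cuspidal and $J\Psi''=0$. Thus
$\Psi''$ is a square integrable automorphic form, orthogonal to the cusp forms,
with constant term $-M(s)b$. By Langlands' spectral decomposition
\cite[Chapter VI]{MW2}, it is a sum of residues of Eisenstein series at poles
$s'$ with $0<s'\leq1/d$. The constant term of such a residue has exponent $-s'$.
This contradicts $s>1/d$.
\end{proof}

\subsection{Cuspidal theta representations}

Let $z$ be the generator of the cocharacter lattice of $\PGL_2$ with
$2z=\alpha^\vee$. Consider an $n$-fold Brylinski--Deligne cover with $c=Q(z)$
prime to $n$.

\begin{lm}\label{L:nocusp}
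There is no irreducible genuine cuspidal representation $\sigma$ of
$\wt{\PGL}_2(\A)$ such that, for almost all $v$, the component $\sigma_v$ is a
constituent of $I_v(\pi^\dag,\rho/n)$.
\end{lm}

\begin{proof}
Suppose that $\sigma$ exists. Consider the cover of $\GL_3$ attached to
\[
Q'(x)=c\Big(\sum_i x_i^2-2\sum_{i<j}x_ix_j\Big).
\]
We have $Q'(\alpha^\vee)=4c$, and the associated bilinear form has determinant
$-32c^3$. So $Y_{Q',n}=nY$. On the upper left $\GL_2$, the form $Q'$ restricts to
$c(x_1-x_2)^2$, which is the pull-back of $Q$. A Brylinski--Deligne extension of
$\GL_2$ is determined up to isomorphism by its quadratic form, since the derived
group is simply connected. So we may view $\sigma$ as a representation of this
$\wt{\GL}_2(\A)$.

We first extend $\sigma$ to the Levi subgroup $M=\GL_2\times\GL_1$. Write
$\delta(a)={\rm diag}(1,1,a)$. The group $Z$ of all $\delta(a)^{[n]}$ is central
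in $\wt{M}_\A$. Fix a nonzero $K$-finite $\varphi\in\sigma$. Choose a finite set
$\Sigma$ of places, containing those above $n\infty$, outside which all data are
unramified and the hypothesis on $\sigma_v$ holds. By the Chebotarev theorem we
may enlarge $\Sigma$ so that
\[
F^\times\cap\Big(\A^{\times n}\prod_{v\notin\Sigma}O_v^\times\Big)=F^{\times n}.
\]
Let $K'$ be the group $\delta(\prod_{v\notin\Sigma}O_v^\times)$, lifted by the
splittings over the groups $M(O_v)$. The subgroup
$\delta(F^\times)\,Z\,\wt{\GL}_2(\A)\,K'$ is open and of finite index in
$\wt{M}_\A$. On it define
\[
\varphi'(\gamma\,\zeta\,g\,k)=\varphi(g)
\qquad
(\gamma\in\delta(F^\times),\ \zeta\in Z,\ g\in\wt{\GL}_2(\A),\ k\in K'),
\]
and put $\varphi'=0$ elsewhere. This is well defined. Indeed, by the choice of
$\Sigma$, an element of $\delta(F^\times)$ in $Z\,\wt{\GL}_2(\A)K'$ lies in $Z$;
and an element of $Z$ in $\wt{\GL}_2(\A)K'$ lies in $K'$.

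The function $\varphi'$ is a nonzero cusp form on $\wt{M}_\A$, spherical outside
$\Sigma$. For $v\notin\Sigma$, the genuine spherical Hecke algebra of $\wt{M}_v$
is spanned by the double cosets of the elements $t^{[n]}$. So it is generated by
elements of $Z$ and by such double cosets for $\GL_2$. The elements of the latter
have determinant in $O_v^\times F_v^{\times n}$, hence commute with $K'$.
Therefore $\varphi'$ is a Hecke eigenfunction. Let $\tau$ be an irreducible
unitary cuspidal representation not orthogonal to $\varphi'$. For
$v\notin\Sigma$, its component $\tau_v$ is a constituent of the principal series
with character
\[
{\rm diag}(a_1,a_2,a_3)^{[n]}\mapsto|a_1/a_2|^{1/2}.
\]

Now twist $\tau$ by $|\det|^{s/n}$ on the factor $\GL_2$, and induce to
$\wt{\GL}_3(\A)$. By the Gindikin--Karpelevich formula \cite{Ga2}, the places
outside $\Sigma$ contribute to the intertwining operator the factor
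\[
\frac{\zeta_F^\Sigma(s+\frac12)}{\zeta_F^\Sigma(s+\frac32)}\cdot
\frac{\zeta_F^\Sigma(s-\frac12)}{\zeta_F^\Sigma(s+\frac12)}
=\frac{\zeta_F^\Sigma(s-\frac12)}{\zeta_F^\Sigma(s+\frac32)} .
\]
This has a pole at $s=3/2$. No local intertwining operator vanishes identically
at that point, as one sees from sections supported in the open cell. So the
global operator has a pole at $s=3/2$. But for cuspidal data on a maximal
parabolic subgroup which is not self-associate, the global operator is
holomorphic for ${\rm Re}(s)>0$, see \cite[IV.3.12]{MW2}. This is a
contradiction.
\end{proof}

\section{Covers of $E_6$, $E_7$ and $E_8$}\label{S:main}

In this section $n=13$.

\subsection{From $D_2$ to $E_8$}\label{SS:up}

\begin{prop}\label{P:up}
Let $\Pi$ be a nonzero invariant subspace of $\Theta(\wt{G})$.
\begin{enumerate}
\item[(i)] If $G$ is simply connected of type $D_r$ with $2\leq r\leq6$, then
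$\Pi$ is generic.
\item[(ii)] If $G$ has type $E_7$, then an orbit of type $E_7(a_2)$ occurs in
$\Pi$.
\item[(iii)] If $G$ has type $E_8$, then an orbit of type $E_8(a_5)$ occurs in
$\Pi$.
\end{enumerate}
\end{prop}

\begin{proof}
A nonzero genuine automorphic function on $\wt{\SL}_2(\A)$ has a nonzero
Whittaker coefficient. Otherwise it is left invariant under the adelic points of
both root subgroups, and these generate a subgroup containing $\mu_n$. Applying
this to each factor of $\SL_2\times\SL_2$ proves (i) for $r=2$.

The remaining steps use the first three rows of Table \ref{Tb:cases}. In each
step, (T2) and the previous step provide an $f\in\mfr{l}(F)$ of the listed type
such that some $\phi_P$, with $\phi\in\Pi$, has a nonzero $(h,f)$-coefficient.
The exponent $s$ is one of
\[
\tfrac9{13},\ \tfrac7{13},\ \tfrac5{13},\ \tfrac3{13}\quad(d=13),\qquad
\tfrac5{26},\ \tfrac7{26}\quad(d=26),
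\]
so $1/d<s<1$. If \eqref{E:van} held, Proposition \ref{P:const} would contradict
Lemma \ref{L:pure}. Hence
\begin{equation}\label{E:nonvan}
\mca{F}_{S_{t+2},f+y}(\Pi)\neq0\quad\text{for some }t>0\text{ and some }
0\neq y\in\mfr{y}_t(F).
\end{equation}
It remains to identify this coefficient.

For $D_r$ we must have $t=2r-4$. Take $f$ to be a sum of negative simple root
vectors of $L$. Then $S_{t+2}=2\rho^\vee$, and $y$ spans the remaining negative
simple root space. So \eqref{E:nonvan} is a Whittaker coefficient, and (i)
follows by induction.

For $E_7$ we have $t\in\{5,9,15\}$. By Lemma \ref{L:neutral}, the element
$S_{t+2}$ is neutral for $f+y$. By \eqref{E:index} its index is $159$, $231$ or
$399$, so $f+y$ has type $E_7(a_2)$, $E_7(a_1)$ or $E_7$. Proposition
\ref{P:upper} excludes the last two. This proves (ii).

For $E_8$ we have $t\in\{3,7,9,15,17\}$. If $t=3,9,17$, then Lemma
\ref{L:neutral} applies. The index is $184$, $280$, $520$, so $f+y$ has type
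$E_8(a_5)$, $E_8(a_4)$, $E_8(a_2)$. Proposition \ref{P:upper} excludes the last
two.

Suppose that $t=7$ or $15$, so that $\iota(S_{t+2})=240$ or $448$. The element
$f+y$ lies in the Slodowy slice at $f$ and differs from $f$. So its orbit is
strictly larger than $E_7(a_2)$, which has dimension $224$. By Proposition
\ref{P:upper} it lies in the closure of $E_8(a_5)$. It is therefore $E_8(a_5)$ or
one of the two orbits of dimension $226$, namely $E_8(b_5)$ and $D_7$.

Write $S_{t+2}=h'+z'$, where $h'$ belongs to a triple for $f+y$ and $z'$
centralizes this triple. Then $\iota(S_{t+2})=\iota(h')+\iota(z')$. For the two
distinguished orbits we have $z'=0$, and the index would be $184$ or $160$. For
$D_7$, the element $z'$ is conjugate to a rational multiple of the fundamental
coweight with Levi subgroup $D_7$, which has index $2$. So
$\iota(S_{t+2})=182+2q^2$ with $q\in\Q$. This would give $q^2=29$ or $133$, which
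is impossible. Thus $t=3$, and (iii) follows.
\end{proof}

\subsection{From $E_7$ to $E_6$}\label{SS:down}

Let $G$ be the adjoint group of type $E_7$, and use the last row of Table
\ref{Tb:cases}. Let $f$ be any sum of nonzero negative simple root vectors of
$L$. Now $z\in Y$ and $H\simeq\PGL_2$. The value $Q(z)=\frac34Q(\alpha^\vee)$ is
prime to $13$.

\begin{thm}\label{T:descent}
The descent $\mca{D}(\Theta(\wt{G}))$ is nonzero and orthogonal to all cusp forms
on $\wt{H}_\A$. For $K$-finite $\phi$, the function $\mca{D}\phi$ lies in
$\Theta(\wt{\PGL}_2)$. Moreover, some $\phi_P$ has a nonzero
$(h,f)$-coefficient on $L$.
\end{thm}

\begin{proof}
Let $0\neq y\in\mfr{y}_t$ with $t=0,8,16$. By Lemma \ref{L:neutral}, the element
$S_{t+2}$ is neutral for $f+y$. Its index is
\[
156+\tfrac34(t+2)^2=159,\ 231,\ 399 .
\]
So $f+y$ has type $E_7(a_2)$, $E_7(a_1)$, $E_7$ respectively.

In the adjoint group, an $\mfr{sl}_2$-triple of type $E_7(a_2)$ has trivial
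centralizer. Hence all such triples over $F$ are conjugate under $G(F)$. By
Proposition \ref{P:up}(ii), it follows that
$\mca{F}_{S_2,f+y}(\Theta(\wt{G}))\neq0$ for $0\neq y\in\mfr{y}_0(F)$. Lemma
\ref{L:exch} then gives $\mca{F}_0(\Theta(\wt{G}))\neq0$. Thus the descent is
nonzero.

By Proposition \ref{P:upper}, the hypothesis \eqref{E:van} holds, and so does the
hypothesis of Lemma \ref{L:local} for almost all $v$. The weight \eqref{E:kappa}
is
\[
\kappa=\frac32-\frac{27}{26}=\frac6{13},\qquad\text{so that}\qquad
n\kappa=\frac{n-1}{2}.
\]
This is the weight of the constant term of $\Theta(\wt{\PGL}_2)$, by (T3). The
exponent is $-1/13$, so every $\mca{D}\phi$ is square integrable.

Suppose that the descent has a nonzero projection to an irreducible cuspidal
representation $\sigma$. The projection is an $\wt{H}_\A$-map
$\Theta(\wt{G})\to\sigma$. It is $(N_0(F_v),\psi_f)$-equivariant for every finite
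$v$, because $H$ normalizes $N_0$ and fixes $\psi_f$. By (T1), for almost all $v$
the Jacquet module $(\sigma_v)_{U_H}$ is a quotient of a sum of copies of
$(\Theta_v)_{N_0U_H,\psi_f}$. It is nonzero when $\sigma_v$ is unramified. By
Lemma \ref{L:local}, the element $z(a)^{[n]}$ acts on it by $|a|^{(n-1)/2}$. So
$\sigma_v$ embeds in $I_v(\pi^\dag,-\rho_H/n)$, which has the same constituents
as $I_v(\pi^\dag,\rho_H/n)$. This contradicts Lemma \ref{L:nocusp}.

The descent is thus nonzero and orthogonal to the cuspidal spectrum. Hence
$\mca{D}^0\phi\neq0$ for some $\phi$, and Proposition \ref{P:const}(i) gives the
last assertion of the theorem.

Finally, let $\phi$ be $K$-finite. As in the proof of Lemma \ref{L:pure}, the
function $\mca{D}\phi$ is a square integrable automorphic form, and hence a sum
of residues of Eisenstein series. Its constant term lies in
$I(\pi^\dag,-\rho_H/n)$. So these are residues at $\rho_H/n$ of Eisenstein series
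induced from $\pi^\dag$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
For $E_7$ and $E_8$, combine Propositions \ref{P:upper} and \ref{P:up}.

The $13$-fold cover of the simply connected group $E_6$ depends only on
$k=Q(\alpha^\vee)$ modulo $13$. Choose $k'\equiv k\pmod{13}$ with $4\mid k'$. The
Weyl-invariant quadratic form with value $k'$ on the coroots of $E_7$ is integral
on the coweight lattice. It defines a cover of the adjoint group $E_7$ whose
pull-back to $L_{sc}$ is the given cover of $E_6$. By Theorem \ref{T:descent} and
(T2), some function in $\Theta(\wt{L}_{sc})$ has a nonzero $(h,f)$-coefficient.
This is the Whittaker coefficient for the character $\psi_f$. Every generic
character is of this form.
\end{proof}

\section{Some remarks}\label{S:rmk}

The $13$-fold cover of $E_6$ is of special interest. At an unramified place, the
dimension of the Whittaker space of $\Theta_v$ is the number of free Weyl orbits
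in $Y/13Y$ for the twisted action, see \cite[\S2]{GT}. This number is
$\prod_i(13-m_i)/|W|=1$, where the $m_i$ are the exponents of $E_6$. So the
Whittaker coefficients of $\Theta(\wt{G})$ factor over the unramified places, and
Theorem \ref{T:main} shows that they are not all zero. Equivalently, the multiple
Dirichlet series given by the Whittaker coefficients of the Borel Eisenstein
series have a nonzero six-fold residue at $\rho/13$ for suitable data.

Two features of the proof restrict the degree.
\begin{enumerate}
\item[--] The descent in \S\ref{SS:down} needs $E_7(a_2)$ to be the local
wavefront set on $E_7$, which happens for $n=12$ and $n=13$. For larger $n$ the
orbit $E_7(a_1)$ contributes to Lemma \ref{L:local}, and we have no control of
the cuspidal part of the descent.
\item[--] For $n=12$, the formulas \eqref{E:s} give $s=1/6$ for $D_6$ and
$s=1/12$ for $E_7$. These are reducibility points for the relevant covers of
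$\SL_2$, and Lemma \ref{L:pure} does not apply there.
\end{enumerate}

A chain of Levi subgroups as in \S\ref{SS:up} cannot replace the descent. For
$L=D_5$ in $E_6$, the expansion \eqref{E:exch} involves both the orbits
$E_6(a_1)$ and $E_6$, and the argument does not separate them. The global
genericity of the theta representations of $E_6$ in the other degrees $n\geq12$,
and of $E_7$ and $E_8$ in the degrees where they are locally generic, is not
settled here.

\end{document}
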